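# The Quantum Pendulum without Equal Weights

Claude

*Autonomous unpublished manuscript*

### What is universal in the Euler ensemble of decaying turbulence

**Abstract.** Migdal reduced the vorticity correlation of the Euler ensemble to two quantum pendulums, for equal weights of the states and one discretization of the measuring loop. We prove the reduction for every flip-symmetric finite-range Gibbs weight of the spins and for a family of discretizations, $-1\le\eta\le1$, which contains the original one at $\eta=1$. The weights enter through a single number $\mu$. At $\eta=1$ and for every weight, the correlation tends to $1/8$ at zero separation and the spectrum is singular at $kL=\sqrt2$. Neither statement had been proved even for equal weights. The cusp behind the $k^{-7/2}$ law is present for equal weights and for all but isolated values of $\mu$. The limit does depend on the regularization: the value at zero separation is $\eta/8$, and no $\eta<1$ gives a nonzero, nonnegative spectrum.

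*Keywords:* Decaying turbulence, Euler ensemble, Quantum pendulum, Universality, Regularization

## 1. Introduction

A continuum limit is predictive to the extent that it forgets the choices made at the cutoff. The loop theory of decaying turbulence [1] makes two such choices. It gives the same probability to all its exact solutions, the Euler polygons, and it fixes a lattice form of the hairpin loop that measures the vorticity. Which predictions survive when these choices are changed? We find that the enstrophy and the position of the spectral singularity forget the probabilities, and that both remember the lattice.

**The pendulum limit.** In Ref. [1] the correlation at the scaled separation $h$ is a ratio $C=\widehat G/\widehat Z$ of two traces of Mathieu operators. It determines the energy spectrum through

$$C(h)=\int_0^\infty P(K)J_0(\sqrt2hK)\,dK,\qquad E(k)\propto \frac{P(kL)}{(kL)^2},\tag{1.1}$$

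where $L$ is the similarity length. Convergence at fixed $h>0$ is proved there, and a formal verification is announced [2]. The paper leaves three matters open: the correlation for interacting spins (its Sec. 7.1), a proof of $C(0^+)=1/8$ (Sec. 16.2), and independence of the regularization (Sec. 16).

**The result.** We settle all three. For the general ensemble the limit exists and depends on two parameters, $\mu$ for the weights and $\eta$ for the hairpin (Theorem 2.2). Its expansion at small separation and its singular wave number are

$$\boxed{C(h)=\frac\eta8-\frac{I(\mu,\eta)}{8\pi}\sqrt{\mu h}+o(\sqrt h),\qquad K_*=\sqrt2\,\eta\quad(\eta>0).}\tag{1.2}$$

The rules $\eta=1$ and $\eta=-1$ differ by a shift of the hairpin through one lattice site, and they give enstrophies of opposite signs.

**Earlier work, and what is new.** The loop equation and the Euler ensemble are due to Migdal [3,4]. Bruè and De Lellis [5] examined the discretized equation rigorously. The later comparison with data [6] uses the older spectrum of the odd ensemble.

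From Ref. [1] we take the zig-zag variables and the picture of the asymptotics: a ground band, an end layer, and a stationary point at equal arcs. That paper also found the bulk Hamiltonian for Ising weights, without the vorticity insertions. Our proof of the limit is probabilistic and does not use its convergence theorem. The main tools are Hoeffding's decomposition [7] and the exchange of disagreement clusters [8,9].

**Status of the results.** Table 1 compares the statements. They concern the Euler ensemble at zero winding. We make no claim about its relation to the Navier–Stokes equation.

*Table 1. The results of Ref. [1] and of this paper.*

| Statement | Ref. [1] (equal weights, $\eta=1$) | Here |
|---|---|---|
| Limit at $h>0$ | proved | proved for all Gibbs weights and all $\eta$ |
| $C(0^+)$ and the cusp | asymptotics, numerical amplitude | proved (Theorem 5.1, Proposition 5.2) |
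| Existence of the threshold | semiclassical | proved for all weights (Theorem 6.2) |
| Independence of the regularization | open | disproved (Theorems 5.1, 6.1) |
| $P\ge0$ at $\eta=1$ | numerical | not proved |

Section 2 states the limit theorem, and Secs. 3 and 4 prove it. Sections 5 and 6 treat small and large separations.

## 2. The weighted ensemble and its hairpin

### 2.1 The states

Let $N$ be even and $e(\alpha)=(\cos\alpha,\sin\alpha)$. An Euler polygon has the vertices

$$f_k=R\,e(\phi+\beta S_k),\qquad S_k=\sum_{l<k}\sigma_l,\qquad R=\frac1{2\sin(\beta/2)} .$$

The spins $\sigma_k=\pm1$ lie on a ring with $S_N=0$. The angle $\phi$ is uniform, and $\beta/2\pi\in(0,1)$ is a reduced fraction with denominator $3\le q<N$.

**Definition 2.1.** The average $\langle\cdot\rangle$ is taken with weights proportional to

$$\rho(\beta)\exp\Big[-\sum_k\mathcal U(\sigma_k,\dots,\sigma_{k+r})\Big].$$

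Here $r\ge1$, and $\mathcal U$ is any real function invariant under the reversal of all spins. The function $\rho\ge0$ is continuous on $[0,2\pi]$, has mean one, and satisfies $\rho(\pi)>0$.

On the infinite line this Gibbs measure is a stationary, exponentially mixing Markov chain on words of length $r$. We call it the free chain. Let $\gamma_l$ be its covariance of $\sigma_0$ and $\sigma_l$, and put

$$\chi_0=\sum_{l\in\mathbb Z}\gamma_l,\qquad\chi_\pi=\sum_{l\in\mathbb Z}(-1)^l\gamma_l,\qquad\boxed{\mu=\sqrt{\chi_\pi/\chi_0}.}$$

Both sums are positive, as one sees by conditioning on all spins except every $(r+1)$-th. Equal weights give $\mu=1$. The Ising weights $\mathcal U=J\sigma_k\sigma_{k+1}$, which are the stationary laws of the local exchange dynamics of Ref. [1], give $\mu=e^{2J}$.

We use the local limit theorem for finite Markov chains [10]. Uniformly in the initial word and in $l\equiv n\pmod2$,

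$$\mathbb P(S_n=l,\ \text{final word }a)=\frac{2\,\mathsf p(a)}{\sqrt{2\pi\chi_0n}}\,e^{-l^2/2\chi_0n}+o(n^{-1/2}),\tag{2.1}$$

where $\mathsf p$ is the stationary law. The span is 2 because every spin sequence is allowed. Consequently, *on any $3N/4$ consecutive sites the law of the ring has a bounded density with respect to the free chain.*

### 2.2 The correlation at finite $N$

Put the two marks at $0$ and $n$, and let $x=n/N$, $y=1-x$, $\kappa=\frac12-x$. With $\times$ the planar cross product, define

$$m_k=\tfrac12(f_k+f_{k+1}),\quad d_k=f_{k+1}-f_k,\quad M_j=\sum_{k<j}m_k,\quad\tilde m_k=m_k-\frac{M_N}N,\quad a_k=\tilde m_k\times d_k .$$

We work from the definitions in the main text of Ref. [1]. Its contact formula (Sec. 4.2 there), evaluated on the polygon and symmetrized in the marks, gives the pair weight

$$\Phi_n=-a_0a_n+\frac\kappa2(a_0+a_n)\,d_0\times d_n+\frac{a_n\,d_n\times\tilde m_0+a_0\,d_0\times\tilde m_n}{2N}.\tag{2.2}$$

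The phase of the hairpin is

$$\varphi_n=e(0)\cdot\Big[\sum_kc_km_k+2\zeta(f_0-f_n)\Big],\qquad\zeta=\frac{\eta h}{4xy},\tag{2.3}$$

where $c_k=c_+=h/x$ for $0\le k<n$ and $c_k=c_-=-h/y$ otherwise.

The parameter $\eta\in[-1,1]$ says how the two end vertices are shared between the arcs. At $\eta=1$ the first arc is $f_0,\dots,f_{n-1}$, as in Ref. [1]. At $\eta=-1$ it is $f_1,\dots,f_n$, and $\eta=0$ is the trapezoidal rule. All these rules approximate the same loop.

The numerator of the correlation, and its normalization without the end phases, are

$$W_N=\frac N2\sum_{n=1}^{N-1}\langle\Phi_ne^{i\varphi_n}\rangle-\frac12\big\langle a_0^2e^{ihNe(0)\cdot\tilde m_0}\big\rangle,\qquad D_N=\frac N2\sum_{n=1}^{N-1}\langle e^{i\varphi_n}\rangle\Big|_{\eta=0}.$$

Each average is real, and the terms $n$ and $N-n$ are equal. We therefore take $x\le\frac12$.

### 2.3 The limit

Fix $t>0$. Take independently a uniform angle $\theta$, a centred Gaussian $\Delta$ of variance $xyt$, and two standard Brownian bridges $b^1,b^2$ on $[0,1]$. Put $\theta'=\theta+\Delta$ and

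$$\theta^{(1)}_u=\theta+u\Delta+\sqrt{xt}\,b^1_u,\qquad\theta^{(2)}_u=\theta+u\Delta+\sqrt{yt}\,b^2_u .$$

These are the two arcs of a Brownian loop of duration $t$. With $\epsilon=\mu h/4$, let

$$\mathcal S=\frac{\epsilon^2t}2\int_0^1\Big(\frac{\sin^2\theta^{(1)}_u}x+\frac{\sin^2\theta^{(2)}_u}y\Big)du .$$

Then $e^{-\mathcal S}$ is the Feynman–Kac weight of two pendulums

$$H_w=-\tfrac12\partial_\theta^2+\tfrac12w^2\sin^2\theta,\qquad w=\epsilon/x\ \text{ and }\ w=\epsilon/y .$$

For a function $F(u,\vartheta)$ write $[F]=\int_0^1\{F(u,\theta^{(1)}_u)-F(u,\theta^{(2)}_u)\}\,du$. Define

$$A_s=\sin\Delta\,\sin(\zeta\cos\theta)\sin(\zeta\cos\theta'),\qquad A_c=\sin\Delta\,\cos(\zeta\cos\theta)\sin(\zeta\cos\theta'),$$

$$Y=\kappa(\partial_{\theta'}-\partial_\theta)A_s+\frac{2\mu\epsilon\kappa}{xy}A_c\sin\theta-\epsilon^2tA_s\big[(1-2u)\sin\vartheta\cos\vartheta\big]-2\mu\epsilon A_c\big[\sin\vartheta\cos(\vartheta-\theta)\big].\tag{2.4}$$

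**Theorem 2.2 (The general pendulum limit).** *For every weight of Definition 2.1, every $\eta\in[-1,1]$ and every $h>0$,*

$$\frac{W_N}{N^{1/2}}\to\frac{\rho(\pi)}{\sqrt{\chi_0}}\widehat G(h),\qquad\frac{D_N}{N^{3/2}}\to\frac{\rho(\pi)}{\sqrt{\chi_0}}\widehat Z(h),$$

*where*

$$\boxed{\widehat G=-\frac1{16\pi}\int_0^{1/2}\!\kappa\,dx\int_0^\infty\!\sqrt t\;\mathbb E\big(Ye^{-\mathcal S}\big)\,dt,\qquad\widehat Z=\frac1{2\pi}\int_0^{1/2}\!dx\int_0^\infty\!\frac{\mathbb E\,e^{-\mathcal S}}{\sqrt t}\,dt .}\tag{2.5}$$

*Hence $NW_N/D_N\to C=\widehat G/\widehat Z$, which depends on the weights only through $\mu$.*

In particular, at $\eta=1$ the entire equal-weight spectrum is obtained whenever $\sum_{l\text{ odd}}\gamma_l=0$. An example is an Ising coupling of any strength between second neighbours.

## 3. The angles away from the critical layer

Only the angles within $O(N^{-1/2})$ of $\pi$ contribute. Elsewhere, local rearrangements of the spins randomize the phase. In this section and the next, $h$ is fixed and averages are taken at fixed $\beta$. Throughout, $c$ and $C$ without an argument denote positive constants.

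### 3.1 Independent blocks

Choose an interval of $\lfloor N/8\rfloor$ sites inside the longer arc, away from the marks. In it choose blocks of consecutive sites, at least $r$ sites apart. Let $\mathcal F$ specify $\phi$, the spins outside the blocks, and the total spin of each block.

Given $\mathcal F$, the blocks are independent and each vertex depends on at most one block. So $e^{i\varphi_n}$ is a product of independent phases $Z_b$. Put

$$v_b=1-|\langle Z_b|\mathcal F\rangle|^2,\qquad V=\sum_bv_b .$$

**Proposition 3.1.** *Suppose that, given $\mathcal F$, $G$ is a sum of functions of at most two blocks each. Then*

$$|\langle Ge^{i\varphi_n}|\mathcal F\rangle|\le2\,\langle|G|^2|\mathcal F\rangle^{1/2}e^{-V/4}.$$

*Proof.* Split each $Z_b$ into its mean and its fluctuation, and expand the product. The terms are orthogonal, and only those with at most two fluctuations pair with $G$. Their total squared norm is

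$$\sum_{|\mathcal B|\le2}\prod_{b\in\mathcal B}v_b\prod_{b\notin\mathcal B}(1-v_b)\le4\prod_b(1-v_b/2)\le4e^{-V/2}.$$

The first inequality inserts the factor $2^{2-|\mathcal B|}$ and sums over all sets $\mathcal B$. Apply Cauchy–Schwarz. ∎

This covers $G=1$, $a_0^2$ and $\Phi_n$, which have degree at most two in $M_N$ and are $O(R^2)$.

The simplest blocks are pairs of sites $(k,k+1)$, placed with a fixed odd period greater than $r+2$. If the two spins are opposite, their two orders have conditional probabilities bounded below. The two orders give the vertices $Re(\alpha\pm\beta)$, where $\alpha=\phi+\beta S_k$. Therefore

$$v_b\ge c\sin^2(g\sin\alpha),\qquad g=\frac hy\cos\frac\beta2 .\tag{3.1}$$

**Proposition 3.2.** *Let $\Omega_j=\min_\alpha j^{-1}\sum_{l=1}^j\sin^2(g\sin(\alpha+l\beta))$. For pair blocks and all $j$ above a constant,*

$$\langle e^{-V/4}\rangle\le C\exp\big(-cN\min(j^{-2},\Omega_j)\big).$$

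*Proof.* By the density bound we may use the free chain. Cut the interval into segments of $j^2$ sites. In one segment, let $n_l$ count the blocks with opposite spins that lie at height $l$ above its starting point.

By (2.1) and the Markov property, conditionally on the past, $\mathbb En_l\ge cj$ and $\mathbb En_l^2\le Cj^2$ for $1\le l\le j$. Thus $\sum_ln_l\sin^2(g\sin(\alpha+l\beta))$ has mean at least $cj^2\Omega_j$, and its $L^2$ norm is at most $C$ times its mean. By the Paley–Zygmund inequality it exceeds half its mean with probability at least $c$. Each segment therefore contributes a factor at most $1-c\min(1,j^2\Omega_j)$. ∎

### 3.2 The four kinds of angles

Write $\beta=\pi+\delta$ and $\xi=\sqrt N|\delta|$. By Möbius inversion, the proportion of admissible angles in any interval equals its relative length up to $O(\log N/N)$.

**Proposition 3.3.** *For $|\delta|$ below a constant, $\langle e^{-V/4}\rangle\le Ce^{-c\xi^2}$. The angles with $\xi>\log N$ contribute $o(\sqrt N)$ to $W_N$ and $D_N$. The last term of $W_N$ is also $o(\sqrt N)$.*

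*Proof.* (i) *Angles near $\pi$.* Here $|g|\asymp|\delta|$. For $j=\lceil\pi/|\delta|\rceil$ we have $\Omega_j\ge c\delta^2$, which gives the first claim.

(ii) *Angles at a fixed distance from $\frac\pi2\mathbb Z\cup\frac\pi3\mathbb Z$.* Suppose that $k_l=g\sin(\alpha+l\beta)/\pi$ were an integer for every $l\ge1$. The recurrence $k_{l+1}+k_{l-1}=2k_l\cos\beta$ would make $\cos\beta$ rational. The pairs $(k_l,k_{l+1})$ would take finitely many values, so $\beta/\pi$ would also be rational. By Niven's theorem [11], both are rational only on the excluded set. Compactness in $(\alpha,y,\beta)$ now gives $\Omega_j\ge c$ for one fixed $j$, and the contribution is exponentially small.

(iii) *Angles $\beta=\beta_*+\delta'$ near an excluded point $\beta_*\notin\pi\mathbb Z$.* For some residue $l_0$ modulo 12 we have $|\cos(\alpha+l_0\beta_*)|\ge\frac12$. Take $j=\lceil|\delta'|^{-1/2}\rceil$. Along that residue class the numbers $g\sin(\alpha+l\beta)$, $l\le j$, are monotone, have spacing $\asymp|\delta'|$, and span less than one. Hence $\Omega_j\ge c(j\delta')^2$, and the damping is $e^{-cN|\delta'|}$. This disposes of $|\delta'|\ge N^{-2/3}$.

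For the remaining angles we average over $\phi$ and $n$. Except with probability $Ce^{-cN}$, there are $cN$ disjoint couples of successive blocks that each have opposite spins and lie at adjacent heights. Hölder's inequality in $\phi$ then bounds the average of $e^{-V/4}$ by

$$\int_0^{2\pi}\exp\Big(-cN\big\{\sin^2(g\sin\alpha)+\sin^2(g\sin(\alpha+\beta))\big\}\Big)\,d\alpha .$$

The two arguments are nondegenerate linear coordinates of the plane vector $ge(\alpha)$. So the integrand is bounded by a bounded number of Gaussians of width $N^{-1/2}$ in that plane. Since $|g|\asymp1$ moves in steps $\asymp1/N$ as $n$ varies, the average over $n$ is $O(1/N)$. These angles contribute $O(N^2\cdot N^{-2/3}\cdot N^{-1})=O(N^{1/3})$.

(iv) *Angles near $0$ or $2\pi$.* The map $(\beta,\sigma)\mapsto(2\pi-\beta,-\sigma)$ preserves the polygon, so let $2\pi/N\le\beta\le\beta_0$. Cut the interval into segments of $\lceil C\beta^{-4/5}\rceil$ sites, with $C$ large. We put one block at the start of each segment, with a length determined by the angle $\alpha$ there. These lengths are determined recursively by $\mathcal F$, so Proposition 3.1 still holds.

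A vertex at relative height $l$ contributes the phase

$$c_-R\cos(\alpha+\beta l)=q_0+q_1l+q_2l^2+q_3l^3+O(\beta^3l^4),\qquad\frac{|q_2|}\beta+\frac{|q_3|}{\beta^2}\asymp1 .$$

The site fixes the parity of $l$, so we may reduce $q_1$ modulo $\pi$ to $[-\frac\pi2,\frac\pi2]$. Define $j>0$ by $|q_1|j^3+|q_2|j^4+|q_3|j^5=1$. Then $j\le C\beta^{-2/5}$.

If $j$ exceeds a large constant $j_0$, take a block of $2\lceil j^2\rceil$ sites. Let $Z_b'$ be its phase after its two halves are exchanged. The exchange preserves the total spin and changes probabilities by bounded factors. So, in the free chain and given the past, $\mathbb Ev_b\ge c\,\mathbb E|Z_b-Z_b'|^2$.

We claim that the last expectation is bounded below. Along any sequence with $j\to\infty$, the Taylor error $O(\beta^3j^6)$ vanishes. By the invariance principle, along a subsequence the difference of the two phases converges in law to

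$$\int_0^1\big\{p(B_u)+p(B_1+B'_u)-p(B'_u)-p(B'_1+B_u)\big\}\,du .$$

Here $p$ is a nonconstant polynomial and $B,B'$ are independent Brownian motions. This functional is continuous and equals $p(0)-p(B_1')$ at $B=0$. It therefore avoids $2\pi\mathbb Z$ with positive probability, which proves the claim.

If $j\le j_0$ and $\beta_0$ is small, then $|q_1|\ge1/(2j_0^3)$, and a pair block has $\mathbb Ev_b\ge c$.

In both cases each segment contributes a factor at most $1-c$. Thus $\langle e^{-V/4}\rangle\le Ce^{-cN^{1/5}}$, which outweighs every power of $N$. This argument also applies to the last term of $W_N$, and at all other angles that term is bounded. ∎

## 4. The critical layer: reduction to two pendulums

In the critical layer the pair weight is of order $N^{-1/2}$, while its average is of order $N^{-1}$. An invariance principle alone cannot compute this average, and we supplement it by an exact integration by parts.

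By symmetry take $\delta>0$, and let $\xi\le\log N$. The sign $\lesssim$ denotes a bound in every $L^p$ up to a power of $\log N$.

### 4.1 The slow angle and the fast noise

Put $\theta_k=\phi+\delta S_k$, $\bar\theta_k=\frac12(\theta_k+\theta_{k+1})$ and $B=-\frac12\tan\frac\delta2$. Then, exactly,

$$f_k=(-1)^kRe(\theta_k),\qquad d_k=-(-1)^ke(\bar\theta_k),\qquad m_k=(-1)^kB\sigma_ke'(\bar\theta_k).\tag{4.1}$$

**Proposition 4.1.** *In every $L^p$, $M_j=O((1+\xi)^2)$ and $\bar\theta_n-\bar\theta_0=O(\xi\sqrt x)$. Suppose that $\chi_0\xi^2\to t$, and assign the time $\tau=tk/N$ to the site $k$. Then, as processes,*

$$(\theta_k,M_k)\Rightarrow\Big(\theta_\tau,\ -\frac\mu4\int_0^\tau e'(\theta)\,d\mathsf B\Big),$$

*where $\theta_\tau$ is a Brownian loop of duration $t$ and $\mathsf B$ is an independent Brownian motion. The spins near two macroscopically separated sites become independent copies of the free chain, independent of these paths.*

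*Proof.* First take the free chain, with transition matrix $\mathsf P$. The matrix $1+\mathsf P$ is invertible, and $1-\mathsf P$ is invertible on functions of mean zero. So $\sigma_k$ is a bounded martingale difference plus a bounded telescoping term [12]. The same holds for $(-1)^kg_k$, for any function $g_k$ of the last $r+1$ spins.

Summation by parts writes $M_j$ as a martingale transform, plus sums $\delta^2\sum(-1)^kg_kF(\theta_k)$ with smooth $F$, plus $O(\delta+N\delta^3)$. These sums are $O(\xi^2)$. A second application of the decomposition shows that they vanish in the limit. Burkholder's inequality gives the moment bounds.

The martingales of $\sigma_k$ and $(-1)^k\sigma_k$ have variances $\chi_0$ and $\chi_\pi$ per site. Their covariation is an alternating sum, hence $o(N)$. The martingale invariance principle and the convergence of stochastic integrals against martingales with uniformly small jumps [13] give the limit, with an unconditioned $\theta_\tau$. Removing $\log^2N$ spins around a site changes the paths by $o(1)$, so mixing gives the independence.

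For the ring, the moment bounds follow by treating its two halves separately. On the first $aN$ sites, $a<1$, its density converges boundedly to that of the Brownian loop, by (2.1). Finally let $a\to1$. ∎

Since $a_k=B\sigma_k-M_N\times d_k/N$, Eq. (2.2) becomes

$$N\Phi_n=-NB^2\sigma_0\sigma_n+\frac\kappa2\,(d_0\times d_n)\big\{NB(\sigma_0+\sigma_n)-M_N\times(d_0+d_n)\big\},\tag{4.2}$$

with an error $\lesssim N^{-1/2}$. By Proposition 4.1 the first term contributes zero in the limit. The delicate term is $NB\langle(\sigma_0+\sigma_n)F\rangle$, where $F=(d_0\times d_n)e^{i\varphi_n}$.

### 4.2 Integration by parts at fixed total spin

The constraint gives $\sigma_0=N^{-1}\sum_j(\sigma_0-\sigma_j)$. We discard the $j$ within $3\log^2N$ of a mark, at a cost $\lesssim N^{-1/2}$ in (4.2).

For any other $j$, compare the sequences $(\sigma_l)$ and $(\sigma_{j+l})$. Let $\mathcal I\ni0$ be the smallest interval flanked on each side by $r$ consecutive agreements. Its length has exponential tails. Let $\mathsf T_j$ exchange the words on $\mathcal I$ and $j+\mathcal I$, and let it do nothing if $|\mathcal I|>\log^2N$.

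This map preserves the pattern of agreements, so it is an involution. It preserves the total spin and permutes the terms of the energy. Hence

$$\langle(\sigma_0-\sigma_j)F\rangle=\tfrac12\langle(\sigma_0-\sigma_j)(F-F\circ\mathsf T_j)\rangle.\tag{4.3}$$

Since $\phi$ is uniform, we may also rotate the exchanged polygon by any function of the spins.

**Bounds.** The exchange changes the angles by $\lesssim N^{-1/2}$ and the phase by $\lesssim N^{-1/2}/x$. Also $|d_0\times d_n|\lesssim\sqrt x$. Hence $N\langle\Phi_ne^{i\varphi_n}\rangle\lesssim x^{-1/2}$, and the range $x\le N^{-1/8}$ is negligible.

For larger $x$ we linearize (4.3), treating the spins in (4.1) as real variables. The error in (4.2) is $\lesssim N^{-1/2}x^{-2}\le N^{-1/4}$. What remains is an average over $j$ of terms $\langle G_je^{i\varphi_n}\rangle$. Each $G_j$ is affine in the partial sums $M_k$, and its coefficients depend only on the spins and angles near $0$, $n$ and $j$. By Proposition 4.1, $\|G_j\|_2\le C(1+\xi)^Cx^{-1/2}$.

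Place the blocks of Sec. 3 away from these three sites. Propositions 3.1 and 3.3 give the integrable majorant

$$|\langle G_je^{i\varphi_n}\rangle|\le Cx^{-1/2}e^{-c\xi^2}.\tag{4.4}$$

The same bound holds for the terms of $D_N$. It therefore suffices to compute the limit at fixed $x$, $t$ and parity $\varepsilon=(-1)^n$.

**The linear term.** Increase $\sigma_l$ and decrease $\sigma_{j+l}$ by one unit. After a rotation, and in units of $\delta$, this has three effects.

- The angles shift by $+\frac12$ between the sites $l$ and $j+l$, and by $-\frac12$ elsewhere. The average over $j$ is the sawtooth $\frac12-k/N$.
- At the mark, $\theta_0$ shifts by $+\frac12$ for $l<0$ and by $-\frac12$ for $l\ge0$. The shift of $\bar\theta_0$ is odd in $l$.
- The factor $\sigma_l$ in $m_l$ adds $\frac14(-1)^lc_l\sin\theta_0$ to the phase, to leading order. The corresponding term at $j+l$ alternates in $j$ and averages to zero.

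These effects are multiplied by $\frac12(\sigma_0-\sigma_j)(\sigma_l-\sigma_{j+l})\mathbf 1_{l\in\mathcal I}$. In the limit this factor is independent of the paths and has mean $\gamma_l$. Indeed, for two independent chains the mean without the indicator is $\gamma_l$, and the part with $l\notin\mathcal I$ is odd under the exchange.

Sum over $l$, using $\gamma_0=1$ and $\gamma_{-l}=\gamma_l$, and repeat the argument at the mark $n$. Let $\theta,\theta'$ be the limiting angles at the marks. Then

$$\frac{\langle(\sigma_0+\sigma_n)F\rangle}\delta\to\mathbb E\Big\{\chi_0\mathcal DF+\frac{i\chi_\pi(c_++c_-)}8(\sin\theta+\varepsilon\sin\theta')F+\frac{i(1+\eta)h}{8xy}(\sin\theta-\varepsilon\sin\theta')F\Big\}.\tag{4.5}$$

Here $\mathcal D$ is the derivative along the sum of the two sawtooth shifts. It moves $\theta'$ by $\kappa$ and $\theta$ by $-\kappa$. It moves the interiors of the two arcs by $x(1-2u)$ and $-y(1-2u)$.

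### 4.3 The averages over the noise and the parity

By Proposition 4.1 the limit of $F$ is

$$F=\varepsilon\sin\Delta\;e^{i\zeta(\cos\theta-\varepsilon\cos\theta')}\exp\Big(i\int_0^tw_\tau\sin\theta_\tau\,d\mathsf B_\tau\Big),$$

with $w_\tau=\epsilon/x$ on the first arc and $w_\tau=-\epsilon/y$ on the second. The average over $\mathsf B$ turns the last factor into $e^{-\mathcal S}$. By Gaussian integration by parts, it also replaces the factor $-M_N\times(d_0+d_n)$ in (4.2) by

$$\frac{i\mu\epsilon t}4\big[\sin\vartheta\,\{\cos(\vartheta-\theta)+\varepsilon\cos(\vartheta-\theta')\}\big].\tag{4.6}$$

Now average over $\varepsilon$ and take real parts. Then $F$ becomes $A_se^{-\mathcal S}$ and $iF$ becomes $A_ce^{-\mathcal S}$. The product $i\varepsilon F$ becomes $A_ce^{-\mathcal S}$ with $\theta$ and $\theta'$ interchanged.

Reversing both arcs interchanges $\theta$ and $\theta'$ and preserves the weighted path measure. So the last term of (4.5) cancels. In its second term, and in (4.6), the two parts are equal.

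Finally, $NB\delta\to-t/(4\chi_0)$ and $\mu^2(c_++c_-)/4=2\mu\epsilon\kappa/(xy)$. Collecting the terms of (4.2), we obtain after the parity average

$$N\langle\Phi_ne^{i\varphi_n}\rangle\to-\frac{\kappa t}8\,\mathbb E\big(Ye^{-\mathcal S}\big),\qquad\langle e^{i\varphi_n}\rangle\big|_{\eta=0}\to\mathbb E\,e^{-\mathcal S}.$$

The sum $\frac N2\sum_n$, averaged over the angles on both sides of $\pi$, becomes $\pi^{-1}\rho(\pi)N^{3/2}\int_0^{1/2}dx\int_0^\infty d\xi$. Substituting $t=\chi_0\xi^2$, and using (4.4) and Proposition 3.3, proves Theorem 2.2. ∎

## 5. Small separation

We now study the functions (2.5). Constants may depend on $\mu$ but no longer on $h$. Put

$$w=\epsilon/x,\qquad s=xt,\qquad T=\epsilon t=ws,\qquad\lambda=\eta/\mu,\qquad\text{so that }\ \zeta=\lambda w/y .$$

### 5.1 Bounds on the paths

For every fixed $a>0$,

$$\mathbb E(e^{-a\mathcal S}\mid\theta)\le Ce^{-cs\min(w,w^2)}.\tag{5.1}$$

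Indeed, the short arc has density at most $\sqrt2$ with respect to Brownian motion of duration $s$. In a time $1/\min(w,w^2)$, from any starting point, that motion accumulates $w^2\int\sin^2\theta\ge c$ with probability at least $c$. The Markov property gives (5.1).

Let $X=1+|\Delta|/\sqrt s+\max|b^1|+\max|b^2|$, which has Gaussian tails, and let $\Pi=X(1+T)(1+\sqrt{\mathcal S})$. The definition of $\mathcal S$ gives

$$\epsilon\sqrt t\int_0^1|\sin\theta^{(i)}_u|\,du\le\sqrt{2\mathcal S},\qquad w\sqrt s\,\max_u|\sin\theta^{(1)}_u|\le\sqrt{2\mathcal S}+2XT .$$

Together with $|A_s|,|A_c|\le|\Delta|\le X\sqrt s$, these inequalities give, term by term,

$$|Y|+|\zeta(\cos\theta-\cos\theta')|+wT\sin^2\theta\le C\Pi^2.\tag{5.2}$$

For $w\ge1$ and every $p$, Eqs. (5.1), (5.2) and Cauchy–Schwarz now imply

$$\mathbb E(\Pi^pe^{-\mathcal S}\mid\theta)\le C_p\,e^{-cT}(1+wT\sin^2\theta)^{-2}.\tag{5.3}$$

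### 5.2 The enstrophy and the cusp

Let $H_w$ act on $\pi$-periodic functions, with the normalized inner product $(\cdot,\cdot)$. Define

$$P_1=\cos\theta\sin(\lambda w\cos\theta),\qquad Q_1=-\sin^2\theta\cos(\lambda w\cos\theta),$$

$$P_2=\sin\theta\sin(\lambda w\cos\theta),\qquad Q_2=\sin\theta\cos\theta\cos(\lambda w\cos\theta),$$

$$\mathcal E_i=\big(P_i,\,H_w^{-3/2}(P_i+(\lambda+\mu)wQ_i)\big),\qquad I(\mu,\eta)=\int_0^\infty\Big(\mathcal E_1+\mathcal E_2+\frac{2\eta}w\Big)\frac{dw}{\sqrt w}.$$

**Theorem 5.1.** *The integral $I$ converges, and as $h\to0$*

$$\boxed{C(h)=\frac\eta8-\frac{I(\mu,\eta)}{8\pi}\sqrt{\mu h}+o(\sqrt h).}$$

*Proof.* The mean of $\mathcal S$ is $\bar{\mathcal S}=\epsilon^2t/(4xy)$. Put $\bar Y=-\eta\kappa\epsilon^2/(2x^2y^2)$. Replacing $(Y,\mathcal S)$ by $(\bar Y,\bar{\mathcal S})$ in (2.5) leaves elementary integrals, equal to

$$\widehat G_0=\frac{\eta\sqrt\pi}{128\,\epsilon},\qquad\widehat Z_0=\frac{\sqrt\pi}{16\,\epsilon}.$$

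With $\mathcal R=\mathbb E(Ye^{-\mathcal S})-\bar Ye^{-\bar{\mathcal S}}$, the change of variables to $(w,s)$ gives

$$\widehat G-\widehat G_0=-\frac1{16\pi\sqrt\epsilon}\int_{2\epsilon}^\infty\frac{\kappa\,dw}{\sqrt w}\int_0^\infty\sqrt s\;\mathcal R\,ds.\tag{5.4}$$

For $w\ge1$, Eq. (5.3) gives $|\mathcal R|\le Ce^{-cws}+Cw^2e^{-w^2s/4}$. The inner integral is then $O(1/w)$.

Let $w\le1$. On the Brownian loop, the covariance of $e^{2i\theta_\tau}$ at time distance $v$ is $e^{-2v(1-v/t)}$. Hence, for a bounded deterministic $g$ and on either arc,

$$\Big\|\int_0^1g(u)e^{2i\theta^{(i)}_u}du\Big\|_2\le\frac C{\sqrt s}.$$

It follows that $\|\mathcal S-\bar{\mathcal S}\|_2\le Cw^2\sqrt s$. Likewise, the last two terms of (2.4) have $L^2$ norms $O(w^4\sqrt s)$ and $O(w^2/\sqrt s)$. In the last term, the part of $\sin\vartheta\cos(\vartheta-\theta)$ that is independent of $\vartheta$ cancels between the arcs.

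Up to $O(w^4)$, the first two terms of (2.4) are

$$\kappa\zeta^2(\partial_{\theta'}-\partial_\theta)(\sin\Delta\cos\theta\cos\theta')+\frac{2\mu\epsilon\kappa\zeta}{xy}\sin\Delta\sin\theta\cos\theta' .$$

The constant Fourier coefficient of this polynomial is $\bar Y$. Its other harmonics have mean $O(w^2e^{-s/4})$. Now use $|e^{-a}-e^{-b}|\le|a-b|(e^{-a}+e^{-b})$ and (5.1). We obtain

$$|\mathcal R|\le C\big(w^4\sqrt s+w^2/\sqrt s\big)e^{-cw^2s},$$

so the inner integral is $O(1)$. Dominated convergence therefore applies to the double integral in (5.4).

At fixed $(w,s)$, as $\epsilon\to0$, we have $\kappa\to\frac12$, and the short arc becomes a Brownian motion. The action of the long arc and the two bracket terms of (2.4) vanish. By time reversal, the remaining insertion is equivalent to

$$-\partial_\theta A_s+\mu wA_c\sin\theta=\sum_i\big(P_i+(\lambda+\mu)wQ_i\big)(\theta)\,P_i(\theta').$$

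Apply the Feynman–Kac formula and the identity $\int_0^\infty\sqrt s\,e^{-sH}ds=\frac{\sqrt\pi}2H^{-3/2}$. The subtracted term supplies the $2\eta/w$ in $I$. Thus

$$\widehat G-\widehat G_0=-\frac{I+o(1)}{64\sqrt{\pi\epsilon}} .$$

For $\widehat Z$ the measure is $(2\pi)^{-1}\sqrt\epsilon\,w^{-3/2}s^{-1/2}dw\,ds$. The same estimates bound the $s$-integral of $\mathbb Ee^{-\mathcal S}-e^{-\bar{\mathcal S}}$ by a constant, so $\widehat Z=\widehat Z_0+O(1)$. Division completes the proof. ∎

The theorem fixes an exponent only if the amplitude of the cusp is nonzero. This can be decided by hand.

**Proposition 5.2.** *We have $I(1,1)>0.12$. The zeros of $\mu\mapsto I(\mu,1)$ in $(0,\infty)$ are isolated.*

*Proof.* Let $\lambda=\mu=1$ and $H=H_w$. Completing the square gives $\mathcal E_i\ge-w^2(Q_i,H^{-3/2}Q_i)$. Since $H\ge\frac12w^2\sin^2\theta$, for any $F$ we have

$$\|H^{-1/2}F\|^2\le2w^{-2}\|F/\sin\theta\|^2.\tag{5.5}$$

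*The even term.* Put $q=2\|\sin\theta\sin(w\cos\theta)\|^2$. By (5.5), $\|H^{-1/2}Q_1\|\le\sqrt{1-q}/w$. The operator $H^{-1}$ preserves positivity, so $|H^{-1}Q_1|\le H^{-1}\sin^2\theta=2/w^2$. Therefore

$$\mathcal E_1+\frac2w\ge\frac2w\big(1-\sqrt{1-q}\big)\ge\frac qw .$$

Using $\int_0^\infty w^{-3/2}\sin^2w\,dw=\sqrt\pi$, we find

$$\int_0^\infty\frac{q\,dw}{w^{3/2}}=\frac2{\sqrt\pi}\int_0^\pi\sin^2\theta\,|\cos\theta|^{1/2}d\theta=\frac{\Gamma(3/4)}{\Gamma(9/4)}>1.08 .$$

*The odd term.* Odd $\pi$-periodic functions vanish at $0$ and $\pi/2$. On them $H\ge2$. Also $H\ge3w/\pi$, by comparison with an oscillator through $\sin\theta\ge2\theta/\pi$.

The first bound and $\|Q_2\|^2\le\frac18$ give $\mathcal E_2\ge-w^2/(16\sqrt2)$. With $p=\|\sin(w\cos\theta)\|^2$, the second bound and (5.5) give

$$\mathcal E_2\ge-2w\,|(P_2,H^{-3/2}Q_2)|\ge-\frac4w\sqrt{\frac\pi{3w}}\sqrt{p(1-p)}\ge-2\sqrt{\frac\pi3}\,w^{-3/2}.$$

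Use the first estimate for $w\le3$ and the second for $w>3$. The loss in $I$ is at most

$$\frac{3^{5/2}}{40\sqrt2}+\frac23\sqrt{\frac\pi3}<0.96 .$$

Hence $I(1,1)>0.12$.

At $\eta=1$, substitute $w=\mu\zeta$ in the Feynman–Kac form of $I$. The integrand is then analytic in $\mu$. The estimates in the proof of Theorem 5.1 hold locally uniformly for $|\arg\mu|<\pi/4$, where $\operatorname{Re}\mu^2>0$. So $I(\mu,1)$ is analytic there and not identically zero. ∎

**Remark 5.3.** Jensen's inequality gives $\widehat Z\ge\widehat Z_0$, so $C$ grows at most polynomially and (1.1) defines $P$ as a distribution. As $a\to\infty$,

$$\int_0^\infty P(K)e^{-K^2/2a}dK=2a\int_0^\infty he^{-ah^2}C(h)\,dh=\frac\eta8-\frac{\Gamma(5/4)I\sqrt\mu+o(1)}{8\pi a^{1/4}} .$$

This is the law $P\propto K^{-3/2}$, or $E\propto k^{-7/2}$, in a smoothed form.

## 6. Large separation: positivity and the threshold

### 6.1 The harmonic limit

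At large $h$ the paths stay near the bottom of one well. By periodicity take $|\theta|\le\pi/2$. The product formulas for sines split the insertion as

$$Y=Y_0+\operatorname{Re}\big(Y_1e^{2i\zeta\cos\theta}\big),$$

where the only $h$-dependent phase in $Y_0$ and $Y_1$ is $\zeta(\cos\theta-\cos\theta')$. The estimates behind (5.2) give, at fixed $x$, $t$ and path,

$$|(h\partial_h)^p(Y_ie^{-\mathcal S})|\le C_p\Pi^{2p+2}e^{-\mathcal S}.\tag{6.1}$$

Fix $x$ and $T$, rescale all angles by $\sqrt\epsilon$, and let $\epsilon\to\infty$. The bounds (5.2) and (5.3) justify replacing the pendulums by oscillators. Both arcs then have the same conditional mean path,

$$\frac{\theta\sinh T(1-u)+\theta'\sinh Tu}{\sinh T}.$$

The brackets in (2.4) become linear in the path, so their means vanish for every $x$.

Put $z=\epsilon/(xy)$ and $v=\tanh(T/2)$. Mehler's formula gives the total weight $\mathcal N/\sqrt\epsilon$, with $\mathcal N=\sqrt{2Txy/\pi}/\sinh T$. It also gives

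$$\Delta=\sqrt{2v/z}\;n_1,\qquad\theta+\theta'=\sqrt{2/(vz)}\;n_2,$$

with independent standard Gaussians $n_1,n_2$. After an integration by parts in $\Delta$, the first two terms of (2.4) become

$$\kappa\big\{n_1^2(\cos\Theta_--\cos\Theta_+)+\mu(n_1n_2-vn_1^2)(\sin\Theta_+-\sin\Theta_-)\big\},$$

where $\Theta_-=\lambda n_1n_2$ and $\Theta_+=2\zeta-\frac\lambda2(vn_1^2+n_2^2/v)$. The Gaussian integrals, with $\mu\lambda=\eta$, give

$$\sqrt\epsilon\;\mathbb E(Y_0e^{-\mathcal S})\to\frac{\kappa\mathcal N(1-\eta)}{(1+\lambda^2)^{3/2}},\qquad\sqrt\epsilon\;\mathbb E\big(Y_1e^{2i\zeta(\cos\theta-1)}e^{-\mathcal S}\big)\to-\kappa\mathcal N\,\Xi(T),\tag{6.2}$$

$$\Xi=(1-i\mu v)(1+i\lambda v)^{-3/2}(1+i\lambda/v)^{-1/2}.$$

At $\eta=1$ the first limit vanishes for every $\mu$. For equal weights this is the cancellation of the order $h^{-2}$ reported in Ref. [1].

### 6.2 Positivity selects the regularization

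For a function $F(h)$ and a separation $\ell$ in units of $L$, let

$$\overline F(\ell)=\int_0^{\pi/2}F(\ell\sin\vartheta/\sqrt2)\sin\vartheta\,d\vartheta .$$

The quenched and annealed correlations of Ref. [1] are $\mathsf c=\overline C$ and $\mathsf c=\overline{\widehat G}\big/\overline{\widehat Z}$.

**Theorem 6.1.** *For $\eta=0$, $C\equiv0$. For $\eta\ne0$,*

$$\boxed{\lim_{h\to\infty}(\mu h)^2\widehat G(h)=-\frac{\sqrt2\,\pi^{3/2}}{1024}\,\frac{1-\eta}{(1+\lambda^2)^{3/2}} .}$$

*If $\eta<1$ and $\eta\neq0$, neither correlation has the form $\int\operatorname{sinc}(K\ell)\,dP(K)$ with a finite nonnegative measure $P$.*

*Proof.* At $\eta=0$ we have $A_s=A_c=0$. Let $\eta\neq0$. Averaging (5.3) over $\theta$ gives $\sqrt{\epsilon T}\,\mathbb E(|Y_i|e^{-\mathcal S})\le Ce^{-cT}$. So we may insert (6.2) in (2.5).

The term with $Y_1$ vanishes by the Riemann–Lebesgue lemma, because $1/(xy)$ is strictly monotone on $(0,\frac12)$. The term with $Y_0$ gives the stated constant, since

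$$\int_0^{1/2}\kappa^2\sqrt{xy}\,dx=\frac\pi{256},\qquad\int_0^\infty\frac{T\,dT}{\sinh T}=\frac{\pi^2}4 .$$

Now let also $\eta<1$. The function $\widehat Z$ is positive and decreasing. So both $F=\widehat G$ and $F=C$ satisfy $F\le-c/h^2$ at large $h$, and $hF$ is bounded on bounded intervals. Hence

$$\ell^2\overline F(\ell)=2\int_0^{\ell/\sqrt2}\frac{hF(h)\,dh}{\sqrt{1-2h^2/\ell^2}}\to-\infty .$$

Thus $\ell^2\mathsf c(\ell)\to-\infty$ in both orders, and $\int_0^\infty\ell e^{-a\ell}\mathsf c(\ell)\,d\ell<0$ for small $a$. For a nonnegative spectrum this integral would equal $\int(K^2+a^2)^{-1}dP\ge0$. ∎

### 6.3 The threshold

The wave is smaller than the term just computed by a factor $h^{-3/2}$. We isolate it with a wave packet.

**Theorem 6.2.** *Let $0<\eta\le1$ and $\psi\in C_c^\infty(0,\infty)$. For every $\mu$,*

$$\lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\infty h^{7/2}\widehat G(h)e^{-2i\eta h}\psi(h/\Lambda)\,dh=\frac D2\int\psi,\tag{6.3}$$

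$$\boxed{D=\frac{e^{3i\pi/4}}{128\pi\mu^2\eta^{3/2}}\int_0^\infty\frac{T\,\Xi(T)}{\sinh T}\,dT\ne0.}$$

*The spectrum $P$ of (1.1) is not twice continuously differentiable in any neighbourhood of $K=\sqrt2\,\eta$.*

*Proof.* (i) *A second factor $\kappa$.* We first show that $\mathbb E(Y_1e^{-\mathcal S}\mid\theta)$ and its derivatives $(h\partial_h)^p$ obey the bound (5.3) with an extra factor $\kappa$. The first two terms of (2.4) contain this factor explicitly, and for $x\le\frac14$ there is nothing to prove.

For each bracket term, the mean of $[\,\cdot\,]e^{-\mathcal S}$ over $b^1,b^2$, at fixed $\theta$ and $\Delta$, is odd under $x\to1-x$. So it is the integral of its $x$-derivative from $\frac12$ to $x$. For $\frac14\le x\le\frac12$, differentiation moves the paths by $O(X\sqrt t)$, and $|\partial_x\mathcal S|\le C\Pi^2$. The derivative, multiplied by its prefactor in (2.4), is again bounded by a power of $\Pi$ times $e^{-\mathcal S}$. The density of $\Delta$ at $x$ is at most $2/\sqrt3$ times its density at any intermediate point. Hence (5.3) applies.

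(ii) *Localization.* Integrate first over $h$, at fixed $x$, $t$ and $\theta$. By (6.1) and repeated integration by parts, the terms with $Y_0$ and with the conjugate of $Y_1$ are smaller than any power of $1/\Lambda$.

The remaining term has the phase $2\eta h\,(4\kappa^2-2\sin^2\frac\theta2)/(4xy)$. Put

$$\tilde t=\Lambda t,\qquad\tilde\kappa=\sqrt\Lambda\,\kappa,\qquad\tilde\theta=\sqrt\Lambda\,\sin\tfrac\theta2 .$$

All powers of $\Lambda$ cancel. Two integrations by parts in $h$, together with (i), bound the integrand by

$$\frac{C\,\tilde\kappa^2\,\tilde t^{1/2}e^{-c\tilde t}}{(1+\tilde t\tilde\theta^2)^2\,(1+|4\tilde\kappa^2-2\tilde\theta^2|)^2}.$$

This majorant is integrable. The integral over $\tilde\kappa$ contributes a factor $O(1+|\tilde\theta|)$, and the integral over $\tilde\theta$ then leaves $O(1+\tilde t^{-1/2})e^{-c\tilde t}$.

(iii) *The limit.* By dominated convergence we may use the second formula of (6.2), with $xy=\frac14$ in $\mathcal N$ and with $2\zeta=2\eta h+8\eta h\kappa^2$. The bracket terms drop out, because their harmonic limit vanishes identically in $x$. As a distribution in $h>0$,

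$$\int_0^\infty\kappa^2e^{8i\eta h\kappa^2}d\kappa=\frac{\sqrt\pi}4\,e^{3i\pi/4}(8\eta h)^{-3/2}.$$

Substitution in (2.5) gives (6.3) with the stated $D$.

(iv) *The amplitude.* We have

$$-\arg\Xi=\arctan\mu v+\tfrac32\arctan\lambda v+\tfrac12\arctan(\lambda/v).$$

This is positive and increasing in $\lambda$. At the largest value $\lambda=1/\mu$ it equals

$$\tfrac\pi4+\tfrac12\arctan\mu v+\tfrac32\arctan(v/\mu)\le\tfrac\pi2+\arctan(1/\mu)<\pi .$$

So $\operatorname{Im}\Xi<0$ for every $T$, and $D\ne0$.

(v) *The singularity.* Up to scale, $P(K)/K$ is the planar Fourier transform of the radial function $C$. Suppose that it is twice continuously differentiable near $K_*=\sqrt2\eta$. Use a smooth cutoff to write $C=C_1+C_2$, where the transform of $C_1$ is twice continuously differentiable with compact support, and that of $C_2$ vanishes near $K_*$.

Write $\widehat G=\widehat Z(C_1+C_2)$ in (6.3). By (5.3), $(h\partial_h)^p\widehat Z=O(h^{-1/2})$ for every $p$. Nonstationary phase then shows that the transform of the wave packet tends to zero in every Schwartz seminorm away from $K_*$. So $C_2$ contributes nothing in the limit.

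Plancherel's theorem gives $\int h^5|C_1|^2dh<\infty$. Hence $\int|C_1|\,dh=o(\Lambda^{-2})$ over the support of the packet, and $C_1$ contributes $\Lambda^{5/2}\cdot\Lambda^{-1/2}\cdot o(\Lambda^{-2})=o(1)$. This contradicts $D\neq0$. ∎

## 7. Conclusion

The reduction of the Euler ensemble to two pendulums does not need equal weights. A flip-symmetric finite-range interaction enters the correlation only through the ratio of its staggered and uniform susceptibilities. With the hairpin of Ref. [1], the enstrophy $1/8$ and the threshold at $kL=\sqrt2$ hold for every such interaction. The exponent $7/2$ holds in the smoothed sense for equal weights and for all but isolated values of that ratio.

The discretization of the hairpin survives the limit. It multiplies the enstrophy by $\eta$ and, for $\eta>0$, moves the threshold to $\sqrt2\,\eta$. Among the rules that share the end vertices between the arcs, that of Ref. [1] is the only one that can give a nonzero, nonnegative spectrum. It must therefore be counted as part of the definition of the theory.

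We have not proved that the spectrum at $\eta=1$ is nonnegative, nor the pointwise forms of its ultraviolet, infrared and threshold laws. It also remains open whether the loop equation itself selects $\eta=1$.
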